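\documentclass[a4paper]{article}
\usepackage{amsthm,amssymb,amsmath}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{propo}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}{Definition}
\newtheorem{rem}{Remark}
\newtheorem{hyp}{Hypothesis}
\newcommand{\E}{\mathbb{E}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\ii}{\mathrm{i}}

\begin{document}

\title{Which migrations let a population persist on sink habitats?}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A population that would die out in each of several fluctuating habitats may grow when it moves between them. We determine the threshold for this dispersal-induced growth (DIG) in every periodic or stationary ergodic environment with integrable coefficients, with no assumption of regularity or irreducibility. The threshold is the best mean growth rate along the itineraries that the migration allows. We find the limit of the growth rate for slow environments, uniformly down to zero migration. We then show that in a slow environment growth occurs, apart from borderline cases, on a single interval of migration strengths. Its lower end is exponentially small. We give its exponent in general, and an exact asymptotic equivalent for piecewise analytic periodic coefficients. Finally, for a constant irreducible migration, slowing the environment favours growth for all local growth rates if and only if the migration is reversible.\\
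{\bf Keywords}. Dispersal-induced growth. Reducible cooperative systems. Lyapunov exponent. Ergodic environment. Feynman--Kac formula. Max-plus algebra. Reversibility.
\end{abstract}

\tableofcontents

\section{Introduction}

A habitat is a \emph{sink} if a population confined to it becomes extinct. Holt \cite{Holt} and Jansen and Yoshimura \cite{JY} observed that sinks whose conditions fluctuate out of phase can together sustain a dispersing population. Katriel \cite{Katriel} named this effect \emph{dispersal-induced growth} (DIG). He studied it for a linear model with periodic local growth rates $r_i$ and a constant symmetric migration matrix $L$. The growth rate $\Lambda(m,T)$ of the population depends on the strength $m$ of the migration and on the time scale $T$ of the environment.

Bena\"im, Lobry, Sari and Strickler \cite{BLSS} allowed $L$ to be asymmetric and to vary, periodically or with a Markov process, provided that it is \emph{irreducible at every instant}. In the periodic case they computed the limits of $\Lambda$ when $m$ or $T$ tends to $0$ or $\infty$ \cite[Theorem 4]{BLSS}. They proved that $\sup\Lambda$ is the time average $\chi$ of $\max_ir_i$, so that DIG occurs exactly when $\chi>0$ \cite[Theorem 6]{BLSS}. They showed on an example that this criterion fails for reducible migration, and asked what should replace it. They also conjectured that $\Lambda$ increases with $T$ when $L$ is constant.

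Several works have taken up these questions. In \cite{BLSSred} the threshold $\chi$ is recovered for reducible periodic migration, under a stability hypothesis on the dominant eigenvectors. In \cite{BLSSnet}, mainly for \emph{seasonal} (periodic and piecewise constant) coefficients, a sufficient condition for DIG is given in terms of circuits, and the critical migration strength is shown to be exponentially small in $T$. Monmarch\'e, Schreiber and Strickler \cite{MSS} disproved the monotonicity conjecture by an example. The closest work is the recent report of Senge \cite[Section 10.15.5]{Senge}. For seasonal coefficients and any migration graph, it states that $\Lambda(m,\infty)$ is a max-plus cycle mean of class eigenvalues, and that the critical migration strength is $e^{-(\kappa^*+o(1))T}$, where $\kappa^*$ is the largest growth per migration step on closed itineraries.

We assume only that the coefficients are stationary, ergodic and integrable. Our results are the following.
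\begin{itemize}
\item We identify $\sup\Lambda$, and hence the DIG threshold. A critical curve separating growth from its absence always exists in the coordinates $(mT,T)$ (Theorem \ref{thm:DIG}).
\item We find the limit of $\Lambda$ as $T\to\infty$, uniformly for $m\in(0,M]$ (Theorem \ref{thm:lim} and Proposition \ref{prop:unif}). The range is all of $(0,\infty)$ when $L$ has a one-dimensional kernel, and an example shows that this fails in general.
\item For large $T$ the values of $m$ that give growth form one interval, borderline cases excepted, and we locate its ends (Theorem \ref{thm:interval}). For piecewise analytic periodic coefficients the lower end is equivalent to $CT^{-\alpha}(\ln T)^{-\beta}e^{-\kappa^*T}$ (Theorem \ref{thm:sharp}).
\item A constant irreducible $L$ makes $\Lambda$ nondecreasing in $T$ for all growth rates, periodic or random, if and only if it is reversible (Theorem \ref{thm:mono}).
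\end{itemize}
For seasonal coefficients, the slow limit at fixed $m$ and the exponent $\kappa^*$ are those of \cite{Senge}. Theorem \ref{thm:sharp} sharpens the estimate of \cite{Senge} in that case as well.

In place of singular perturbation theory we expand the solution as a sum over itineraries. The idea of bounding the growth from below along a single path comes from \cite{BLSSnet}. Our convexity arguments adapt those of Kingman \cite{King61}, Cohen \cite{Cohen} and Altenberg \cite{Alt} for constant matrices. Lower bounds on Lyapunov exponents by supermultiplicative functions appear in \cite{Key}, and max-plus asymptotics of Perron roots in \cite{ABG}. Two further steps handle rough and random coefficients: a decomposition of itineraries into loops (Lemma \ref{lem:loops}), and a diagonal change of variables that turns class eigenvalues into local growth rates (Lemma \ref{lem:gauge}).

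Section \ref{sec:model} introduces the model and the threshold. The results are stated in Section \ref{sec:results}, illustrated in Section \ref{sec:ex} and proved in Section \ref{sec:proofs}. Section \ref{sec:disc} lists what remains open. Two appendices recall the expansion over itineraries and the theorems that we quote.

\section{Periodic or random environment}\label{sec:model}

\subsection{The model}

The vector $x$ of population sizes on $n$ patches solves
\begin{equation}\label{eq:model}
\frac{dx}{dt}=A(t/T)x,\qquad A(\tau)=R(\tau)+mL(\tau),\qquad m,T>0 .
\end{equation}
Here $R=\diag(r_1,\dots,r_n)$, and $L=(\ell_{ij})$ is a \emph{migration matrix}: $\ell_{ij}\ge0$ is the rate of migration from $j$ to $i\ne j$, and every column sums to $0$. The following hypothesis is in force throughout.

\begin{hyp}\label{H1}
There is a measurable, measure preserving, ergodic flow $(\theta_\tau)_{\tau\in\mathbb R}$ on a probability space, and there are integrable random variables $r_i$, $\ell_{ij}$, such that $r_i(\tau)=r_i(\theta_\tau\omega)$ and $\ell_{ij}(\tau)=\ell_{ij}(\theta_\tau\omega)$.
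\end{hyp}

Translation on $\mathbb R/\mathbb Z$ gives the \emph{periodic case}, where we take $\omega=0$. Quasi-periodic environments and stationary ergodic Markov environments are also covered. We write $\overline u=\E u$ for the mean of a stationary quantity, and we set
$$d(\tau)=\max_i|\ell_{ii}(\tau)|,\qquad \chi=\overline{\max_ir_i}.$$

\subsection{The growth rate}

Let $\Phi(s,t)$ be the propagator from time $s$ to time $t$ of $dy/d\tau=TA(\tau)y$, which is \eqref{eq:model} in the time $\tau=t/T$. The norm of a matrix is the largest $\ell^1$ norm of its columns, and $\rho$ denotes the spectral radius.

\begin{propo}\label{prop:Lambda}
There is a constant $\Lambda(m,T)$ such that, almost surely, $t^{-1}\ln\sum_ix_i(t)\to\Lambda(m,T)$ for every solution with positive initial data. It satisfies
\begin{equation}\label{eq:Lsand}
\Lambda(m,T)=\inf_{t>0}\frac{\E\ln\|\Phi(0,t)\|}{Tt}=\max_i\sup_{t>0}\frac{\E\ln\Phi_{ii}(0,t)}{Tt},
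\end{equation}
and $(Tt)^{-1}\ln\rho(\Phi(0,t))\to\Lambda(m,T)$ almost surely.
\end{propo}

This is proved in Section \ref{sec:exist}. In the periodic case $\Lambda=T^{-1}\ln\rho(\Phi(0,1))$. As in \cite{Katriel}, DIG means that $\overline r_i<0$ for every $i$ while $\Lambda(m,T)>0$ for some $m,T$.

\subsection{Itineraries and the DIG threshold}

\begin{Def}
An \emph{itinerary} $\gamma$ on $[s,t]$ consists of a \emph{route} $(i_0,\dots,i_k)$, with $k\ge0$ and $i_q\ne i_{q-1}$, and of \emph{dates} $s<\tau_1<\dots<\tau_k<t$. It is viewed as the step function that starts at $i_0$ and jumps to $i_q$ at time $\tau_q$. It is \emph{admissible} if
$$\int_{\tau_q-\delta}^{\tau_q+\delta}\ell_{i_qi_{q-1}}(\tau)\,d\tau>0\qquad\text{for all }\delta>0\text{ and }1\le q\le k .$$
\end{Def}

Let $f=(f_1,\dots,f_n)$ be stationary and integrable, and let $\kappa\ge0$. The \emph{gain} of $\gamma$ is
$$J(\gamma)=\int_s^tf_{\gamma(\tau)}(\tau)\,d\tau-\kappa k .$$
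Let $W_{ji}(s,t)$ be the supremum of the gains of admissible itineraries from $i$ to $j$, with the value $-\infty$ if there is none. Let $W=\max_{i,j}W_{ji}$.

\begin{propo}\label{prop:Gamma}
Almost surely $W(0,t)/t$ tends to a constant $\Gamma(f,\kappa)$, and
\begin{equation}\label{eq:Gsand}
\Gamma(f,\kappa)=\inf_{t>0}\frac{\E W(0,t)}t=\max_i\sup_{t>0}\frac{\E W_{ii}(0,t)}t .
\end{equation}
\end{propo}

This is also proved in Section \ref{sec:exist}. The \emph{DIG threshold} is
$$\chi_L:=\Gamma(r,0)\le\chi .$$
It is the mean growth rate enjoyed by an individual who knows the future and chooses the best admissible itinerary. It depends on $L$ only through the supports of the $\ell_{ij}$.

\begin{propo}\label{prop:chi}
\begin{enumerate}
\item In the periodic case
$$\Gamma(f,\kappa)=\max\frac1N\sum_{q=1}^NW_{j_{q+1}j_q}(0,1),$$
the maximum being over $N\le n$ and distinct patches $j_1,\dots,j_N$, with $j_{N+1}=j_1$.
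\item If, almost surely, $\int_s^tL$ is irreducible for all $s<t$, then $\chi_L=\chi$ for every $R$. For periodic $L$ the converse holds.
\end{enumerate}
\end{propo}

The proof is in Section \ref{sec:chi}.

\section{Results}\label{sec:results}

\subsection{Definitions and notations}

Let $B$ be a Metzler matrix, that is, a matrix with nonnegative off-diagonal entries. Its graph has an edge $i\to j$ when $B_{ji}>0$, and the strongly connected components of this graph are the \emph{classes} of $B$. We write $\lambda_{max}(B)$ for the spectral abscissa of $B$, and $\lambda_i(B)$ for that of the diagonal block indexed by the class of $i$. Thus $\lambda_{max}=\max_i\lambda_i$.

Put $\lambda^m_i(\tau)=\lambda_i(R(\tau)+mL(\tau))$. It lies between $r_i+m\ell_{ii}$ and $\max_jr_j$, so it is integrable. The two functions that govern slow environments are
$$S(m)=\Gamma(\lambda^m,0)\quad(m>0),\qquad G(\kappa)=\Gamma(r,\kappa)\quad(\kappa\ge0).$$
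We write $S(\infty)$ and $G(\infty)$ for their limits at infinity. If $L(\tau)$ is almost surely irreducible, then $S(m)=\overline{\lambda_{max}(R+mL)}$ and $\chi_L=\chi$, as in \cite{BLSS,BLSSnote}.

The next hypothesis, which is Hypothesis 4 of \cite{BLSSred} in our setting, is used only for $m\to\infty$ and only where it is named.

\begin{hyp}\label{H2}
Almost surely $\ker L$ has dimension one. We denote by $p$ the probability vector that spans it.
\end{hyp}

\subsection{Limits of the growth rate}

\begin{theorem}\label{thm:lim}
\begin{enumerate}
\item {\bf(Fast regime)} If $m$ is fixed and $T\to0$, then $\Lambda(m,T)\to\lambda_{max}(\overline R+m\overline L)$.
\item {\bf(Slow regime)} If $T\to\infty$ and $m\to m_0\in(0,\infty)$, then $\Lambda(m,T)\to S(m_0)$.
\item {\bf(Slow regime, weak migration)} If $T\to\infty$, $m\to0$ and $T^{-1}\ln(1/m)\to\kappa\in[0,\infty]$, then $\Lambda(m,T)\to G(\kappa)$.
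\item {\bf(Slow migration)} If $T$ is fixed and $m\to0$, then $\Lambda(m,T)\to\max_i\overline r_i$.
\item {\bf(Fast migration)} Under Hypothesis \ref{H2}, if $m\to\infty$ and $mT\to\infty$, then $\Lambda(m,T)\to\sum_i\overline{p_ir_i}=S(\infty)$.
\end{enumerate}
\end{theorem}

Items 2--4 are proved in Section \ref{sec:slow}, and items 1 and 5 in Section \ref{sec:fast}. Items 2, 3 and 5 combine into a single approximation.

\begin{propo}\label{prop:unif}
The functions $S$ and $G$ are convex, nonincreasing, bounded and continuous, with $S(0+)=G(0)=\chi_L$ and $G(\infty)=\max_i\overline r_i$. For every finite $M$,
\begin{equation}\label{eq:unif}
\lim_{T\to\infty}\ \sup_{0<m\le M}\left|\Lambda(m,T)-S(m)-G\Big(\frac{\max(0,-\ln m)}T\Big)+\chi_L\right|=0 .
\end{equation}
Under Hypothesis \ref{H2} the supremum may be taken over all $m>0$.
\end{propo}

The proof is in Section \ref{sec:unif}. Section \ref{sec:limits} shows that Hypothesis \ref{H2} cannot be dropped from the last sentence.

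\subsection{The DIG phenomenon}

\begin{theorem}\label{thm:DIG}
We have $\sup_{m,T}\Lambda(m,T)=\chi_L$. Hence, when all patches are sinks, DIG occurs if and only if $\chi_L>0$.

More precisely, for each $\mu>0$ the function $T\mapsto\Lambda(\mu/T,T)$ is nondecreasing and tends to $\chi_L$. If $\chi_L>0$, there is a function $T_c:(0,\infty)\to[0,\infty)$ such that
$$\Lambda(m,T)>0\iff T>T_c(mT).$$
\end{theorem}

This is proved in Section \ref{sec:unif}. We next describe the growth region at a fixed large $T$. If $\max_i\overline r_i<0<\chi_L$, Proposition \ref{prop:unif} shows that $G$ has a unique zero $\kappa^*\in(0,\infty)$, and that $S(M)>0$ for small $M$.

\begin{theorem}\label{thm:interval}
Assume that $\max_i\overline r_i<0<\chi_L$.
\begin{enumerate}
\item Let $S(M)>0$. For all large $T$ there is $m_-(T)$ such that $\Lambda(m,T)<0$ for $m<m_-(T)$ and $\Lambda(m,T)>0$ for $m_-(T)<m\le M$. Moreover
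$$\lim_{T\to\infty}T^{-1}\ln m_-(T)=-\kappa^* .$$
If Hypothesis \ref{H2} holds and $S(\infty)>0$, the restriction $m\le M$ can be omitted.
\item If $S(\infty)<0$, then $S$ has a unique zero $m^*$. For all large $T$,
$$\{m>0:\Lambda(m,T)>0\}=(m_-(T),m_+(T)),$$
and $m_+(T)\to m^*$.
\end{enumerate}
\end{theorem}

The proof is in Section \ref{sec:interval}.

\subsection{The critical migration strength in the periodic case}

Suppose that the coefficients are periodic and \emph{piecewise analytic}. This means that $[0,1]$ has a finite subdivision such that, inside each piece, every coefficient agrees with a function analytic near the closed piece. For a route $w=(i_0,\dots,i_k)$ put
$$Z_w(T)=T^k\int_{0<\tau_1<\dots<\tau_k<1}\ \prod_{q=1}^k\ell_{i_qi_{q-1}}(\tau_q)\,\exp\Big(T\int_0^1r_{\gamma(\tau)}(\tau)d\tau\Big)\,d\tau_1\cdots d\tau_k ,$$
where $\gamma$ is the itinerary with this route and these dates. A \emph{circuit} $\sigma$ is a cyclic sequence of $N\le n$ routes with distinct origins and with $Z_w\not\equiv0$, each ending at the origin of the next. Let $k_\sigma$ be its total number of jumps, and let $Z_\sigma$ be the product of its $Z_w$. We shall see that
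\begin{equation}\label{eq:Zsigma}
Z_\sigma(T)\sim c_\sigma\,e^{a_\sigma T}\,T^{\alpha_\sigma}(\ln T)^{\beta_\sigma}\qquad(T\to\infty),
\end{equation}
with $c_\sigma>0$, $\alpha_\sigma$ rational and $\beta_\sigma$ a nonnegative integer.

\begin{theorem}\label{thm:sharp}
Let the coefficients be periodic and piecewise analytic, with $\max_i\overline r_i<0<\chi_L$. The triples $(a_\sigma,\alpha_\sigma,\beta_\sigma)/k_\sigma$, for $k_\sigma\ge1$, have a lexicographic maximum, of the form $(\kappa^*,\alpha,\beta)$. There is a constant $C>0$ such that
$$m_-(T)\sim C\,T^{-\alpha}(\ln T)^{-\beta}e^{-\kappa^*T}\qquad(T\to\infty).$$
If a single circuit $\sigma$ attains the maximum, then $C=c_\sigma^{-1/k_\sigma}$. For seasonal coefficients, $\beta=0$.
\end{theorem}

The proof, in Section \ref{sec:sharp}, gives an algebraic equation for $C$ in all cases.

\subsection{Monotonicity in $T$ at fixed $m$}

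Let $L$ be constant and irreducible, so that $p$ is constant and positive. We call $L$ \emph{reversible} if $\ell_{ij}p_j=\ell_{ji}p_i$ for all $i,j$.

\begin{theorem}\label{thm:mono}
Let $L$ be constant and irreducible, and let $m>0$.
\begin{enumerate}
\item If $L$ is reversible, then $T\mapsto\Lambda(m,T)$ is nondecreasing for every $R$ satisfying Hypothesis \ref{H1}.
\item If $L$ is not reversible, there are sinusoidal growth rates making all patches sinks, and periods $T_1<T_2<T_3$, such that $\Lambda(m,T_1)<0$, $\Lambda(m,T_2)>0$ and $\Lambda(m,T_3)<0$.
\end{enumerate}
\end{theorem}

The proof is in Section \ref{sec:mono}. In the periodic case item 1 is a direct consequence of the theorem of Liu, Lou and Song \cite{LLS}; the addition here is the random case. Item 2 shows that the failure found in \cite{MSS} occurs for every nonreversible migration, and that it rules out a critical curve of the form $T=T_c(m)$.

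\section{Examples}\label{sec:ex}

\subsection{Two patches in a random environment}\label{sec:pm}

Take $\ell_{12}=\ell_{21}=1$, $r_1=-\varepsilon+Y$ and $r_2=-\varepsilon-Y$, where $0<\varepsilon<1$ and $Y(\tau)=\pm1$ changes sign at rate $\zeta$. This is the random $\pm1$ model of \cite{BLSStpb}.

Fix $\kappa>0$ and let $v_j(t)=\max_iW_{ji}(0,t)$ for $f=r$. Then $z=v_1-v_2$ stays in $[-\kappa,\kappa]$. While $Y=1$ on $[s,t]$,
$$v_1(t)=v_1(s)+(1-\varepsilon)(t-s),\qquad v_2(t)=\max\{v_2(s)-(1+\varepsilon)(t-s),\ v_1(t)-\kappa\},$$
and symmetrically while $Y=-1$. So $z$ moves at velocity $2Y$ until it reaches $\kappa Y$, where it waits for the next change of sign. The derivative of $(v_1+v_2)/2$ is $-\varepsilon+\mathbf 1_{z=\kappa Y}$.

The Markov process $(z,Y)$ regenerates at $(\kappa,1)$. Its stationary law has the constant density $\zeta/(4+4\zeta\kappa)$ on $(-\kappa,\kappa)\times\{\pm1\}$ and atoms of mass $1/(2+2\zeta\kappa)$ at $\pm(\kappa,1)$. Therefore
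$$G(\kappa)=-\varepsilon+\frac1{1+\zeta\kappa},\qquad S(m)=-\varepsilon+\sqrt{1+m^2}-m .$$
For large $T$, growth occurs exactly on an interval with ends
$$m_-(T)=\exp\Big(-\frac{1-\varepsilon+o(1)}{\zeta\varepsilon}\,T\Big),\qquad m_+(T)=\frac{1-\varepsilon^2}{2\varepsilon}+o(1).$$

\subsection{Two patches with analytic growth rates}

Let $\ell_{12},\ell_{21}>0$ be constant, and let $r_1,r_2$ be analytic and periodic with $\max_i\overline r_i<0<\chi$. Suppose that $g=r_1-r_2$ has exactly two zeros $\tau_1,\tau_2$ per period, both simple. Choose the origin of time so that $g(0)>0$.

Among one-period circuits, only $(1,2,1)$ reaches $a_\sigma/k_\sigma=\chi/2$. Consider a two-period circuit. If $k_\sigma=2$, it spends a full period in one sink, so $a_\sigma<\chi$. If $k_\sigma=4$, one of its routes has a single jump and cannot follow the better patch, so $a_\sigma<2\chi$. If $k_\sigma\ge6$, then $a_\sigma/k_\sigma\le\chi/3$. Thus $(1,2,1)$ is the only maximal circuit, and Laplace's method gives
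$$m_-(T)\sim\frac{|g'(\tau_1)g'(\tau_2)|^{1/4}}{\sqrt{2\pi\ell_{12}\ell_{21}T}}\;e^{-\chi T/2}.$$

\subsection{A reducible migration with $\chi_L<\chi$}

Consider the model described in the text of \cite[Section 4.5.2]{BLSS}. There are three patches and three seasons of equal length. In each season one patch has growth rate $a>0$ and is isolated, while the other two have rate $b<0$ and exchange individuals. Each patch is the favourable one once per period, and $a+2b<0$.

No admissible itinerary visits the favourable patches of two consecutive seasons, and one admissible itinerary occupies the favourable patch every other season. Hence $\chi_L=(a+b)/2$, whereas $\chi=a$. DIG occurs if and only if $a+b>0$, in agreement with the simulations of \cite{BLSS}. This seasonal example is also within the scope of \cite{Senge}.

\subsection{Two restrictions that cannot be removed}\label{sec:limits}

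\emph{Formula \eqref{eq:unif} may fail on the whole range $m>0$.} Take three patches and period $1$. On $[0,1/2)$ let $\ell_{21}=1$, $\ell_{31}(\tau)=\tau$ and $r_3=1$. On $[1/2,1)$ let $\ell_{12}=\ell_{13}=1$. All other rates vanish. The itinerary that occupies patch 3 on $[0,1/2)$ and patch 1 on $[1/2,1)$ shows that $S(m)=1/2$ for all $m$.

Now fix $T$ and let $m\to\infty$. We have $\Phi_{31}(0,1/2)\le e^{T/2}/(mT)$, so the columns of $\Phi(0,1/2)$ tend to $e_2,e_2,e^{T/2}e_3$. Those of $\Phi(1/2,1)$ all tend to $e_1$. The limit of $\Phi(0,1)$ has spectral radius $1$, so $\Lambda(m,T)\to0$.

\emph{Theorem \ref{thm:interval} needs $T$ to be large.} Take two disconnected copies of the model of Section \ref{sec:pm}, with migration matrices $L$ and $\eta L$. Fix $T$ such that the growth set of the first copy is a bounded interval $(m_-,m_+)$. If $\eta<m_-/m_+$, the growth set of the whole system is the union of two disjoint intervals.

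\section{Proofs of the main results}\label{sec:proofs}

\subsection{Proof of Propositions \ref{prop:Lambda} and \ref{prop:Gamma}}\label{sec:exist}

The $W_{ji}$ are measurable. Indeed, the gain is continuous in the dates. So $W_{ji}$ is the supremum, over routes and over ordered disjoint open rational intervals $I_q$ with $\int_{I_q}\ell_{i_qi_{q-1}}>0$, of the infimum of the gain for $\tau_q\in I_q$.

The processes $W$ and $\ln\|\Phi\|$ are subadditive. For $W$, cut an itinerary at the intermediate time and drop any jump made exactly then. The processes $W_{ii}$ and $\ln\Phi_{ii}$ are superadditive, since loops at $i$ can be concatenated. All four are bounded in absolute value by the integral over $[s,t]$ of an integrable stationary process.

Theorem \ref{thm:kingman} therefore gives the almost sure limits and the first equalities in \eqref{eq:Lsand} and \eqref{eq:Gsand}. For positive initial data, the total population lies between two constant multiples of $\|\Phi(0,t/T)\|$. The second equalities follow from the next lemma, and so does the assertion on $\rho$, because $\Phi_{ii}\le\rho(\Phi)\le\|\Phi\|$.

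\begin{lem}\label{lem:loops}
Let $(X,X_i)$ be either $(W,W_{ii})$ or $(\ln\|\Phi\|,\ln\Phi_{ii})$, and let $g_i=\lim X_i(0,t)/t$. Then $\lim X(0,t)/t=\max_ig_i$.
\end{lem}

\begin{proof}
Since $X\ge X_i$, only the upper bound needs proof. Almost surely
$$\epsilon(t):=\max_i\sup_{u\le t}|X_i(0,u)-g_iu|=o(t).$$
By superadditivity, for $0\le s\le u\le t$,
\begin{equation}\label{eq:incr}
X_i(s,u)\le X_i(0,u)-X_i(0,s)\le g_i(u-s)+2\epsilon(t).
\end{equation}
Given an itinerary on $[0,t]$, let $t_0=0$ and let $j_0$ be its origin. If it does not end at $j_q$, let $t_{q+1}$ be the date at which it leaves $j_q$ for the last time, and let $j_{q+1}$ be the patch it then enters. If it ends at $j_q$, put $t_{q+1}=t$ and stop. The $j_q$ are distinct. So the itinerary consists of at most $n$ loops, the $q$th based at $j_q$ on $[t_q,t_{q+1}]$, joined by at most $n-1$ jumps.

For $W$, discard the cost of these jumps and apply \eqref{eq:incr} to each loop. This gives $W(0,t)\le t\max_ig_i+2n\epsilon(t)$.

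For $\Phi$, use the expansion \eqref{eq:dyson}. When the $j_q$ and $t_q$ are fixed, the $q$th loops have total weight at most $\Phi_{j_qj_q}(t_q,t_{q+1})$. Summing over the joining jumps, we obtain
$$\|\Phi(0,t)\|\le\Big(1+mT\int_0^td\Big)^{n-1}\exp\big(t\max_ig_i+2n\epsilon(t)\big).$$
Since $\int_0^td=O(t)$, the lemma follows.
\end{proof}

\subsection{Proof of Proposition \ref{prop:chi}}\label{sec:chi}

1. The support of an absolutely continuous measure has no isolated point. Admissible dates can therefore be moved off the integers at an arbitrarily small cost. Hence, for integers $N'$, the matrix $(W_{ji}(0,N'))$ is the $N'$th max-plus power of $(W_{ji}(0,1))$. A path of length $N'$ on $n$ vertices splits into simple cycles and at most $n-1$ other edges, and the best cycle can be repeated. This gives the formula.

2. Cut any time interval into $n-1$ parts. By irreducibility, each part contains an admissible date for a jump out of any given nonempty proper set of patches. So the set of patches reachable from a given one grows in each part until it is full. Any jump can thus be replaced by admissible jumps within an arbitrarily short time. A measurable choice of the best patch can be approximated in measure by step functions, so $W(0,t)=\int_0^t\max_ir_i$ for $(f,\kappa)=(r,0)$.

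Conversely, let $L$ be periodic with $\int_s^tL$ reducible. We may assume that $t-s\le1$. Choose $i,j$ with no path from $i$ to $j$ in the graph of $\int_s^tL$. Let $r_i$ and $r_j$ be the periodized indicators of the first and second halves of $(s,t)$, and let the other rates vanish. Then $\chi=t-s$ and $\chi_L\le(t-s)/2$.\qed

\subsection{Convexity and first bounds}

\begin{lem}\label{lem:convex}
\begin{enumerate}
\item For fixed $\mu>0$, the function $T\mapsto\Lambda(\mu/T,T)$ is nondecreasing and the function $T\mapsto T\Lambda(\mu/T,T)$ is convex.
\item For fixed $T$, the function $a\mapsto\Lambda(e^a,T)+\overline d\,e^a$ is convex.
\item We have $\overline{\min_ir_i}\le\Lambda(m,T)\le\chi_L$, and for every $\kappa\ge0$,
\begin{equation}\label{eq:bounds}
\max_i\overline r_i-m\overline d\ \le\ \Lambda(m,T)\ \le\ G(\kappa)+m\overline d\,e^{\kappa T}.
\end{equation}
\item The function $G$ is convex, nonincreasing and continuous on $[0,\infty)$, and $G(\infty)=\max_i\overline r_i$.
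\end{enumerate}
\end{lem}

\begin{proof}
1. By \eqref{eq:FK}, the $i$th column of $\Phi(0,t)$ has sum $E_i\exp(T\int_0^tr_\gamma)$, where the law $E_i$ depends only on $\mu L$ and $\mu=mT$. By H\"older's inequality, the logarithm of this sum is convex in $T$, and its quotient by $T$ is nondecreasing. Both properties pass to the maximum over $i$ and to the limit in $t$.

2. The matrix $\exp(mT\int_0^td)\,\Phi(0,t)$ is the propagator of $TR+mT(L+dI)$, and $L+dI$ has nonnegative entries. Iterating Duhamel's formula around $TR$ shows that its column sums are power series in $m$ with nonnegative coefficients. Their logarithms are therefore convex in $\ln m$. Take the maximum, divide by $Tt$ and let $t\to\infty$.

3. The first two inequalities follow from \eqref{eq:FK}, because $E_i$ is carried by admissible itineraries. The lower bound in \eqref{eq:bounds} follows from $\Phi_{ii}(0,t)\ge\exp(T\int_0^t(r_i-md))$.

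Let $W$ correspond to $(r,\kappa)$. An admissible itinerary with $k$ jumps has $\int_0^tr_\gamma\le W(0,t)+\kappa k$. Drop the nonpositive terms $\ell_{ii}$ from the exponent in \eqref{eq:dyson}. The off-diagonal entries of each column of $L$ sum to at most $d$, so
$$\|\Phi(0,t)\|\le e^{TW(0,t)}\sum_{k\ge0}\frac1{k!}\Big(mTe^{\kappa T}\int_0^td\Big)^k .$$
This gives the upper bound in \eqref{eq:bounds}.

4. The quantity $W(0,t)$ is a supremum of nonincreasing affine functions of $\kappa$, so $G$ is convex and nonincreasing. As $\kappa\downarrow0$, each $W_{ii}(0,t)$ increases to its value at $\kappa=0$. The second formula in \eqref{eq:Gsand} then gives $G(0+)=G(0)$.

Constant itineraries give $G\ge\max_i\overline r_i$. As $\kappa\to\infty$, $W(0,t)$ decreases to $\max_i\int_0^tr_i$. So $G(\infty)\le t^{-1}\E\max_i\int_0^tr_i$, which tends to $\max_i\overline r_i$ by the ergodic theorem.
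\end{proof}

\subsection{Proof of Theorem \ref{thm:lim}, items 2, 3 and 4}\label{sec:slow}

Item 4 follows from \eqref{eq:bounds}, by letting first $m\to0$ and then $\kappa\to\infty$.

For items 2 and 3 we work along a sequence of pairs $(m,T)$ as in the statement. We write $A_0=R+m_0L$. The next two lemmas concern a fixed realization with locally integrable coefficients.

\begin{lem}\label{lem:stay}
If $T\to\infty$ and $m\to m_0>0$, then for $a<b$ and every $i$,
$$\liminf T^{-1}\ln\Phi_{ii}(a,b)\ge\int_a^b\lambda_i^{m_0}(\tau)\,d\tau .$$
\end{lem}

\begin{proof}
Fix $K>0$ and cut $[a,b]$ into $\lceil T(b-a)/K\rceil$ intervals of equal length $h$, so that $Th\to K$. Let $I(\tau)$ be the interval containing $\tau$, and let $F(\tau)=(Th)^{-1}\ln\Phi_{ii}(I(\tau))$. By superadditivity, $T^{-1}\ln\Phi_{ii}(a,b)\ge\int_a^bF$.

Let $\tau$ be a Lebesgue point of $(R,L)$. When $I(\tau)$ is rescaled to $[0,1]$, the coefficient $ThA$ converges in $L^1$ to the constant $KA_0(\tau)$. By Gronwall's lemma, $\Phi(I(\tau))\to e^{KA_0(\tau)}$.

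Moreover $F(\tau)$ is at least the mean $F_0(\tau)$ of $A_{ii}$ on $I(\tau)$. We have $F_0\to(A_0)_{ii}$ almost everywhere and $\int F_0\to\int(A_0)_{ii}$. Fatou's lemma applied to $F-F_0$ gives
$$\liminf T^{-1}\ln\Phi_{ii}(a,b)\ge\int_a^bK^{-1}\ln\big(e^{KA_0(\tau)}\big)_{ii}\,d\tau .$$
For a Metzler matrix $B$, the entry $(e^{KB})_{ii}$ depends only on the block of the class of $i$. By the Perron--Frobenius theorem, $K^{-1}\ln(e^{KB})_{ii}\to\lambda_i(B)$ as $K\to\infty$. The integrand is at least $(A_0)_{ii}$, so a second use of Fatou's lemma ends the proof.
\end{proof}

For a Metzler matrix $B$ and $u\in\mathbb R^n$, put
$$c_i(B,u)=\sum_jB_{ji}e^{u_j-u_i},\qquad D(B,u)=\max_i|c_i(B,u)-\lambda_i(B)| .$$
The $c_i$ are the column sums of $B$ after conjugation by $\diag(e^{u_i})$.

\begin{lem}\label{lem:gauge}
For all $t,\varepsilon>0$ there is a smooth $u:[0,t]\to\mathbb R^n$ such that $\int_0^tD(A_0(\tau),u(\tau))\,d\tau<\varepsilon$.
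\end{lem}

\begin{proof}
First fix $B$. Number its classes so that every edge between distinct classes goes to a class with a larger number, and let $\nu(i)$ be the number of the class of $i$. On each class, let $(w_i)$ be a positive left Perron vector of the block. Put $u_i=\ln w_i-s\,\nu(i)$. The terms of $c_i(B,u)$ with $j$ in the class of $i$ add up to $\lambda_i(B)$, and the others tend to $0$ as $s\to\infty$. Since $D$ is continuous in $u$, its infimum over $u\in\mathbb Q^n$ is $0$.

Enumerate $\mathbb Q^n$ as $u^1,u^2,\dots$ The functions $\min_{q\le N}D(A_0(\tau),u^q)$ are integrable on $[0,t]$ and decrease to $0$ as $N\to\infty$. So a measurable $u$ with finitely many values satisfies the required inequality. Mollify it. The mollified functions are uniformly bounded and converge almost everywhere, and for bounded $u$ we have $D(B,u)\le\mathrm{const}\,\|B\|$. Dominated convergence ends the proof.
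\end{proof}

\paragraph{Upper bound in item 2.}
Let $W$ correspond to $(\lambda^{m_0},0)$. Fix $t,\varepsilon$ and take $u$ from Lemma \ref{lem:gauge}. The variables $z_i=e^{u_i(\tau)}y_i$ solve
$$\frac{dz}{d\tau}=\Big(\diag\big(u_i'+Tc_i(A,u)\big)+\widetilde L\Big)z ,$$
where $\widetilde L$ is the migration matrix with off-diagonal entries $mT\ell_{ji}e^{u_j-u_i}$. It has the same admissible itineraries as $L$. By \eqref{eq:FK}, there is a constant $C_u$, independent of $m$ and $T$, such that
$$\ln\|\Phi(0,t)\|\le C_u+T\Big(W(0,t)+\int_0^t\max_i|c_i(A,u)-\lambda_i^{m_0}|\Big).$$
As $m\to m_0$, we have $c_i(A,u)\to c_i(A_0,u)$ in $L^1(0,t)$. Since $\varepsilon$ is arbitrary,
$$\limsup T^{-1}\ln\|\Phi(0,t)\|\le W(0,t)\quad\text{almost surely}.$$
Also $T^{-1}\ln\|\Phi(0,t)\|\le\int_0^t\max_ir_i$, which is integrable. The reverse Fatou lemma and \eqref{eq:Lsand} give $\limsup\Lambda\le\E W(0,t)/t$. Taking the infimum over $t$ gives $\limsup\Lambda\le S(m_0)$.

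\paragraph{Upper bound in item 3.}
If $\kappa=0$, we have $\Lambda\le\chi_L=G(0)$. Otherwise $me^{\kappa'T}\to0$ for every $\kappa'<\kappa$, so \eqref{eq:bounds} gives $\limsup\Lambda\le G(\kappa')$. Let $\kappa'\uparrow\kappa$.

\paragraph{Lower bounds.}
If $\kappa=\infty$ in item 3, the lower bound is in \eqref{eq:bounds}. Otherwise let $J$ and $W_{ii}$ correspond to $(f,\kappa)=(\lambda^{m_0},0)$ for item 2, and to $(r,\kappa)$ for item 3. In both cases $T^{-1}\ln(mT)\to-\kappa$.

Let $\gamma$ be an admissible itinerary from $i$ to $i$ on $[0,t]$. For small $\delta$, the windows $V_q=[\tau_q-\delta,\tau_q+\delta]$ are disjoint and lie in $(0,t)$. Let $I_0,\dots,I_k$ be the remaining intervals. Since propagators are nonnegative,
$$\Phi_{ii}(0,t)\ge\prod_{q=0}^k\Phi_{i_qi_q}(I_q)\prod_{q=1}^k\Phi_{i_qi_{q-1}}(V_q).$$
The one-jump term of \eqref{eq:dyson} gives
$$\Phi_{i_qi_{q-1}}(V_q)\ge mT\Big(\int_{V_q}\ell_{i_qi_{q-1}}\Big)\exp\Big(-T\int_{V_q}\|A\|\Big),$$
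and the first integral is positive by admissibility. Next, $\liminf T^{-1}\ln\Phi_{jj}(I_q)\ge\int_{I_q}f_j$. For item 2 this is Lemma \ref{lem:stay}. For item 3 it follows from $\Phi_{jj}(I_q)\ge\exp(T\int_{I_q}(r_j-md))$.

Let $T\to\infty$, then $\delta\to0$, and then take the supremum over $\gamma$. We obtain
$$\liminf T^{-1}\ln\Phi_{ii}(0,t)\ge W_{ii}(0,t)\quad\text{almost surely}.$$
Since $m$ stays bounded, $T^{-1}\ln\Phi_{ii}(0,t)\ge\int_0^t(r_i-md)$ has an integrable lower bound. Fatou's lemma and \eqref{eq:Lsand} give $\liminf\Lambda\ge\E W_{ii}(0,t)/t$ for all $i$ and $t$. By \eqref{eq:Gsand}, $\liminf\Lambda\ge\Gamma(f,\kappa)$.\qed

\subsection{Proof of Theorem \ref{thm:lim}, items 1 and 5}\label{sec:fast}

\paragraph{Item 1.}
Fix $t$. The matrix $U_T(s)=\Phi(0,s/T)$ solves $U_T'=A(s/T)U_T$. By the ergodic theorem, almost surely as $T\to0$, the integral $\int_0^t\|A(s/T)\|ds$ stays bounded and $H(s)=\int_0^s(A(v/T)-\overline A)\,dv$ tends to $0$ uniformly on $[0,t]$. Integration by parts gives
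$$U_T(s)=I+\int_0^s\overline A\,U_T+H(s)U_T(s)-\int_0^sH(v)A(v/T)U_T(v)\,dv .$$
By Gronwall's lemma, $U_T(t)\to e^{t\overline A}$. The logarithms of $\|U_T(t)\|$ and $(U_T(t))_{ii}$ are bounded in absolute value by $\int_0^t\|A(s/T)\|ds$, which is uniformly integrable. Hence \eqref{eq:Lsand} gives
$$\max_it^{-1}\ln(e^{t\overline A})_{ii}\le\liminf\Lambda\le\limsup\Lambda\le t^{-1}\ln\|e^{t\overline A}\| .$$
Both bounds tend to $\lambda_{max}(\overline A)$ as $t\to\infty$.

\paragraph{Item 5.}
Put $\mu=mT$ and $\Lambda_\infty=\sum_i\overline{p_ir_i}$. The matrices $e^{KL}$ have norm $1$, and the nonzero eigenvalues of $L$ have negative real part. Under Hypothesis \ref{H2} the eigenvalue $0$ is thus simple, and $e^{KL}e_i\to p$ as $K\to\infty$.

Let $\Psi$ be the propagator of $\mu L$. Jensen's inequality in \eqref{eq:FK} gives
$$\ln\|\Phi(0,t)\|\ge T\int_0^t\langle r(\tau),\Psi(0,\tau)e_1\rangle\,d\tau .$$
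For $\tau\ge K/\mu$ the integrand is at least
$$\xi(\tau)=\min_i\langle r(\tau),\Psi(\tau-K/\mu,\tau)e_i\rangle .$$
The process $\xi$ is stationary and $|\xi|\le\max_i|r_i|$, so $\Lambda\ge\E\int_0^1\xi$. At Lebesgue points of $L$, we have $\Psi(\tau-K/\mu,\tau)\to e^{KL(\tau)}$ as $\mu\to\infty$. Let $\mu\to\infty$ and then $K\to\infty$. Dominated convergence gives $\liminf\Lambda\ge\Lambda_\infty$.

For $m\ge M$, Lemma \ref{lem:convex}(1) gives
\begin{equation}\label{eq:hyperb}
\Lambda(m,T)\le\Lambda(M,mT/M).
\end{equation}
By item 2, $\limsup\Lambda\le S(M)\le\overline{\lambda_{max}(R+ML)}$. First order perturbation of the simple eigenvalue $0$ shows that
$$\lambda_{max}(R+ML)=M\lambda_{max}(L+R/M)\to\langle r,p\rangle\qquad(M\to\infty).$$
This quantity stays between $\min_ir_i$ and $\max_ir_i$, so its mean tends to $\Lambda_\infty$. Hence $\Lambda\to\Lambda_\infty$ and $S(M)\to\Lambda_\infty$.\qed

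\subsection{Proof of Proposition \ref{prop:unif} and Theorem \ref{thm:DIG}}\label{sec:unif}

The properties of $G$ are in Lemma \ref{lem:convex}(4). Write $P_\mu(T)=T\Lambda(\mu/T,T)$. By Lemma \ref{lem:convex}(1), the function
$$m\mapsto\Lambda(m,\mu/m)=(m/\mu)\,P_\mu(\mu/m)$$
is nonincreasing. It is convex, as the perspective of a convex function. It tends to $S(m)$ as $\mu\to\infty$. So $S$ is convex, nonincreasing and continuous, and it is bounded by Lemma \ref{lem:convex}(3).

Given a sequence $m\to0$, choose $T\to\infty$ so fast that $\Lambda(m,T)-S(m)\to0$ and $T^{-1}\ln m\to0$. Item 3 of Theorem \ref{thm:lim} then gives $S(0+)=G(0)$.

To prove \eqref{eq:unif}, consider any sequence with $T\to\infty$. Pass to a subsequence along which $m\to m_0\in[0,\infty]$ and $T^{-1}\max(0,-\ln m)\to\kappa\in[0,\infty]$. If $m_0=0$, then $\Lambda\to G(\kappa)$ and $S(m)\to\chi_L$. If $m_0>0$, then $\kappa=0$ and $\Lambda\to S(m_0)$, by item 2 or, when $m_0=\infty$ and Hypothesis \ref{H2} holds, by item 5. In each case the expression in \eqref{eq:unif} tends to $0$.

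For Theorem \ref{thm:DIG}, the bound $\Lambda\le\chi_L$ and the monotonicity are in Lemma \ref{lem:convex}. The limit $\Lambda(\mu/T,T)\to\chi_L$ is item 3 with $\kappa=0$. The function $T\mapsto\Lambda(\mu/T,T)$ is continuous, because $P_\mu$ is convex. If $\chi_L>0$, the set where it is positive is therefore an interval $(T_c(\mu),\infty)$.\qed

\subsection{Proof of Theorem \ref{thm:interval}}\label{sec:interval}

Put $\varphi_T(a)=\Lambda(e^a,T)$. By Lemma \ref{lem:convex}(2), $\varphi_T$ is continuous and has one-sided derivatives $\varphi'_{T,-}\le\varphi'_{T,+}$.

1. For large $T$ we have $\Lambda(e^{-(\kappa^*+1)T},T)<0<\Lambda(M,T)$, so $\varphi_T$ has a zero in $(-\infty,\ln M)$. Let $a_T\le\ln M$ be any choice of zeros. Since $S>0$ on $(0,M]$ and $G$ vanishes only at $\kappa^*$, items 2 and 3 of Theorem \ref{thm:lim}, applied to subsequences, force $a_T/T\to-\kappa^*$.

Apply the convexity of $\varphi_T(a)+\overline de^a$ on $[a_T-T,a_T]$. It gives
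$$T\varphi'_{T,-}(a_T)\ge-\varphi_T(a_T-T)-\overline d\,Te^{a_T}\longrightarrow-G(\kappa^*+1)>0 .$$
So, for large $T$, both derivatives are positive at every zero in $(-\infty,\ln M]$. The function passes from negative to positive values at each such zero, and hence there is only one. If Hypothesis \ref{H2} holds and $S(\infty)>0$, then Proposition \ref{prop:unif} shows that $\Lambda(m,T)>0$ for all $m\ge M$ once $T$ is large.

2. The function $S$ is convex and nonincreasing, and it takes both signs. So it has a unique zero $m^*$, and its right derivative satisfies $S'_+(m^*)<0$. Fix $M<m^*<M'$. By \eqref{eq:hyperb} and item 2 of Theorem \ref{thm:lim}, for large $T$ we have $\Lambda(m,T)<0$ for all $m\ge M'$. Also $\Lambda(M,T)>0$.

Let $a_T\in[\ln M,\ln M']$ be any choice of zeros. Item 2 forces $e^{a_T}\to m^*$. For $\delta>0$, convexity on $[a_T,a_T+\delta]$ gives
$$\limsup_{T\to\infty}\varphi'_{T,+}(a_T)\le\frac{S(m^*e^\delta)}\delta+\overline d\,m^*\Big(\frac{e^\delta-1}\delta-1\Big).$$
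The right side tends to $m^*S'_+(m^*)<0$ as $\delta\to0$. So, for large $T$, both derivatives are negative at every zero in $[\ln M,\ln M']$, and there is exactly one such zero. Together with part 1, this proves the claim.\qed

\subsection{Proof of Theorem \ref{thm:sharp}}\label{sec:sharp}

Split the domain of integration of $Z_w$ according to the pieces of the subdivision that contain the dates. On each resulting polytope the amplitude $\prod_q\ell_{i_qi_{q-1}}(\tau_q)$ is analytic, and so is the phase
$$\int_0^1r_\gamma=\overline r_{i_k}+\sum_{q=1}^k\int_0^{\tau_q}(r_{i_{q-1}}-r_{i_q}).$$
By Theorem \ref{thm:laplace}, each nonzero contribution has an equivalent of the form \eqref{eq:Zsigma}. Finite sums and products of such positive functions do too. This proves \eqref{eq:Zsigma}. The exponential rate of $Z_w$ is the supremum of the phase over admissible dates.

For seasonal coefficients, $Z_w$ is an entry of a product of exponentials of bidiagonal matrices of size $k+1$, each proportional to $T$. It is then an exponential polynomial in $T$, so $\beta_\sigma=0$.

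Let $b=n\max_i\|r_i\|_\infty$, so that $a_\sigma\le b$ for every circuit. Since $\chi_L>0$, Proposition \ref{prop:chi}(1) provides a circuit with $a_\sigma>0$. It has $k_\sigma\ge1$, because all patches are sinks. Only finitely many circuits have a ratio $a_\sigma/k_\sigma$ at least as large as this one. So the lexicographic maximum $(\kappa',\alpha,\beta)$ exists and $\kappa'>0$. We call \emph{maximal} the finitely many circuits that attain it.

For $x>0$, put
$$m=m_T(x)=x\,T^{-\alpha}(\ln T)^{-\beta}e^{-\kappa'T},\qquad B_{ji}=\sum_{w:\,i\to j}m^{k}Z_w(T),$$
where $k$ is the number of jumps of $w$. By \eqref{eq:dyson}, $e^{-mT\overline d}B\le\Phi(0,1)\le B$ entrywise. Hence $T\Lambda(m,T)=\ln\rho(B)+o(1)$.

The product of the entries of $B$ along a simple cycle of patches is $\sum m^{k_\sigma}Z_\sigma$, summed over the circuits with these origins. The circuits with more than $K$ jumps contribute at most
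$$e^{bT}\sum_{k>K}\frac{(nmT\overline d)^k}{k!},$$
which tends to $0$ if $K\kappa'>b$. A circuit with no jump contributes $e^{T\overline r_i}\to0$. Each of the finitely many other terms tends to $c_\sigma x^{k_\sigma}$ if $\sigma$ is maximal, and to $0$ otherwise.

The coefficients of $\det(XI-B)$ are polynomials in these cycle products. So the characteristic polynomial tends to a monic polynomial $Q(X,x)$, which is also polynomial in $x$, with $Q(X,0)=X^n$. Thus $\rho(B)\to F(x)$, the largest modulus of a root of $Q(\cdot,x)$, and $F(0+)=0$. If $\sigma$ is a maximal circuit with $N$ routes, then $F(x)^N\ge c_\sigma x^{k_\sigma}$, because $\rho(B)^N$ dominates the corresponding cycle product.

By Lemma \ref{lem:convex}(2) and $Tm_T(x)\to0$, the function $a\mapsto\ln F(e^a)$ is a limit of convex functions. It is therefore convex, and it tends to $-\infty$ at $-\infty$ and to $+\infty$ at $+\infty$. So it is strictly increasing, and there is a unique $C>0$ with $F(C)=1$. Since $\rho(B)$ is an eigenvalue of $B$, this constant satisfies $Q(1,C)=0$.

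If $x_1<C<x_2$, then $\Lambda(m_T(x_1),T)<0<\Lambda(m_T(x_2),T)$ for large $T$. By Theorem \ref{thm:interval}, $m_T(x_1)<m_-(T)<m_T(x_2)$. Hence $m_-(T)\sim m_T(C)$, and in particular $\kappa'=\kappa^*$. If only one circuit is maximal, then $Q=X^{n-N}(X^N-c_\sigma x^{k_\sigma})$, so $C=c_\sigma^{-1/k_\sigma}$.\qed

\subsection{Proof of Theorem \ref{thm:mono}}\label{sec:mono}

1. Conjugation by $\diag(\sqrt{p_i})$ leaves $R$ unchanged and makes $L$ symmetric. The resulting matrix is a symmetric migration matrix plus a constant diagonal matrix, which we add to the growth rates.

Fix a realization and $t>0$, and extend $R$ from $[0,t)$ with period $t$. The growth rate of this periodic system is $(Tt)^{-1}\ln\rho(\Phi(0,t))$. By Theorem \ref{thm:LLS} it is nondecreasing in $T$ if the growth rates are continuous. The same holds for integrable rates, since $\Phi(0,t)$ depends continuously on $R\in L^1(0,t)$. Let $t\to\infty$ and use the last assertion of Proposition \ref{prop:Lambda}.

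2. Give $\mathbb C^n$ the scalar product $\langle f,g\rangle_p=\sum_jp_jf_j\bar g_j$, the bar denoting here complex conjugation. Let $V$ be the orthogonal complement of $\mathbf 1$. The matrix $-mL^\top$ annihilates $\mathbf 1$ and preserves $V$. Let $H$ be its restriction to $V$. The eigenvalues of $H$ have positive real part, and
$$\operatorname{Re}\langle Hf,f\rangle_p=\frac m2\sum_{j\ne k}p_j\ell_{kj}|f_k-f_j|^2\ge0 .$$
The matrix $L$ is reversible if and only if $H=H^*$.

Suppose that $H^2$ is self-adjoint. Then $X=H-H^*$ solves $HX+XH^*=0$. The spectra of $H$ and $-H^*$ are disjoint, so $X=0$. Hence, for nonreversible $L$, the operator $H^{-2}$ is not self-adjoint, and some $f\in V$ has $\operatorname{Im}\langle H^{-2}f,f\rangle_p\ne0$. Since $H$ is real, we may assume that this number is negative, replacing $f$ by $\bar f$ if necessary.

Take $r_j(\tau)=\varepsilon\operatorname{Re}(f_je^{2\pi\ii\tau})$. Put $\nu=2\pi/T$ and $g_j(t)=\operatorname{Re}(f_je^{\ii\nu t})$. The adjoint Floquet problem
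$$-\psi'=\big(mL^\top+\varepsilon\diag(g_j)-\Lambda\big)\psi$$
has a positive $T$-periodic solution, which we normalize so that $\sum_jp_j\psi_j$ has time average $1$. The Perron root of the monodromy matrix is simple, so $\Lambda$ and $\psi=\mathbf 1+\varepsilon\psi^{(1)}+\cdots$ are analytic in $\varepsilon$.

Multiply the equation by $p^\top$ and average over time. This shows that $\Lambda$ is $\varepsilon$ times the time average of $\sum_jp_jg_j\psi_j$. In particular $\Lambda=O(\varepsilon^2)$. The terms of first order in the equation then give $\psi^{(1)}=\operatorname{Re}\big((H-\ii\nu)^{-1}fe^{\ii\nu t}\big)$. Therefore, for each $\nu$,
$$\Lambda=\varepsilon^2h(\nu)+O(\varepsilon^3),\qquad h(\nu)=\tfrac12\operatorname{Re}\langle(H-\ii\nu)^{-1}f,f\rangle_p .$$
We have $h(0)\ge0$, $h'(0)=-\frac12\operatorname{Im}\langle H^{-2}f,f\rangle_p>0$ and $h(\infty)=0$. So there are $\nu_1>\nu_2>\nu_3>0$ and $c>0$ with
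$$\max(h(\nu_1),h(\nu_3))<c<h(\nu_2).$$
Subtract $c\varepsilon^2$ from every $r_j$. All patches become sinks, and $\Lambda$ decreases by $c\varepsilon^2$. For small $\varepsilon$, the periods $T_q=2\pi/\nu_q$ have the required properties.\qed

\section{Discussion}\label{sec:disc}

A population can grow on a set of sinks exactly when some itinerary allowed by the migration has a positive mean growth rate. The connectivity assumptions of earlier work ensure that the best itinerary can follow the best patch, so that $\chi_L=\chi$. In the periodic case, Proposition \ref{prop:chi} characterizes the migrations for which this happens for all growth rates.

The two ends of the growth interval have different causes. At the lower end, each move costs a factor $m$ and must be paid for by the growth it makes possible; this balance is described by $G$. At the upper end, individuals leave good patches too quickly; this loss is described by $S$. Slowing the environment always helps if the number of moves per environmental cycle is kept fixed. At a fixed constant migration, this is guaranteed only in the reversible case.

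Some questions are not settled here. Theorem \ref{thm:interval} does not describe large values of $m$ when $S(\infty)=0$, nor when $S(\infty)>0$ and Hypothesis \ref{H2} fails. In a random environment we obtain the exponent of $m_-(T)$ but no prefactor. There the constants $\chi_L$ and $\kappa^*$ can be approximated from both sides through \eqref{eq:Gsand}, but we have closed forms only in special cases.

\appendix

\section{Expansion over itineraries}

Let $B(\tau)$ be a locally integrable Metzler matrix, with propagator $U$. Iterating Duhamel's formula around the diagonal of $B$ gives
\begin{equation}\label{eq:dyson}
U_{ji}(s,t)=\sum_{i=i_0,\dots,i_k=j}\ \int_{s<\tau_1<\dots<\tau_k<t}\ \prod_{q=1}^kB_{i_qi_{q-1}}(\tau_q)\,\exp\Big(\int_s^tB_{\gamma(\tau)\gamma(\tau)}(\tau)d\tau\Big)\,d\tau_1\cdots d\tau_k .
\end{equation}
The sum is over all routes from $i$ to $j$, and all its terms are nonnegative.

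If $B$ is a migration matrix $\widetilde L$, the columns of $U$ sum to $1$. The weights in \eqref{eq:dyson} then define a probability law on the itineraries starting at $i$, namely the law of the Markov chain with transition matrices $U$. We denote its expectation by $E_i$. Almost every point where a nonnegative locally integrable function is positive belongs to the support of the associated measure. So this law is carried by the itineraries that are admissible for $\widetilde L$. For $B=\diag(f_j)+\widetilde L$, formula \eqref{eq:dyson} becomes the Feynman--Kac formula
\begin{equation}\label{eq:FK}
\sum_jU_{ji}(s,t)=E_i\exp\Big(\int_s^tf_{\gamma(\tau)}(\tau)\,d\tau\Big).
\end{equation}

\section{Theorems quoted in the proofs}

\begin{theorem}[Kingman \cite{King73}]\label{thm:kingman}
Let $X(s,t)$, $s\le t$, be stationary under an ergodic flow, with $X(s,u)\le X(s,t)+X(t,u)$. Suppose that $|X(s,t)|\le\int_s^tF$ for an integrable stationary process $F$. Then $X(0,t)/t$ converges almost surely and in $L^1$ to $\inf_{t>0}\E X(0,t)/t$. For a superadditive process the infimum is replaced by a supremum.
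\end{theorem}

\begin{theorem}[see {\cite[Corollary 2.6 and Theorem 2.10]{Lin}}]\label{thm:laplace}
Let $K\subset\mathbb R^k$ be a compact polytope with nonempty interior. Let $g,h$ be real analytic near $K$, with $g\ge0$ on $K$ and $g\not\equiv0$ on $K$. There are $c>0$, a rational $\alpha\ge0$ and an integer $\beta\ge0$ such that
$$\int_Kg\,e^{Th}\sim c\,T^{-\alpha}(\ln T)^\beta e^{T\max_Kh}\qquad(T\to\infty).$$
\end{theorem}

\begin{theorem}[Liu, Lou and Song \cite{LLS}; see {\cite[Lemma 2]{Katriel}}]\label{thm:LLS}
If $L$ is constant, symmetric and irreducible, and the $r_i$ are continuous and periodic, then $T\mapsto\Lambda(m,T)$ is nondecreasing for every $m>0$.
\end{theorem}

\begin{thebibliography}{99}

\bibitem{ABG} M. Akian, R. Bapat and S. Gaubert. Asymptotics of the Perron eigenvalue and eigenvector using max-algebra. \emph{C. R. Acad. Sci. Paris S\'er. I} 327 (1998) 927--932.

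\bibitem{Alt} L. Altenberg. Resolvent positive linear operators exhibit the reduction phenomenon. \emph{Proc. Natl. Acad. Sci.} 109 (2012) 3705--3710.

\bibitem{BLSStpb} M. Bena\"im, C. Lobry, T. Sari and E. Strickler. Untangling the role of temporal and spatial variations in persistence of populations. \emph{Theor. Popul. Biol.} 154 (2023) 1--26.

\bibitem{BLSSnote} M. Bena\"im, C. Lobry, T. Sari and E. Strickler. A note on the top Lyapunov exponent of linear cooperative systems. arXiv:2302.05874 (2023).

\bibitem{BLSS} M. Bena\"im, C. Lobry, T. Sari and E. Strickler. When can a population spreading across sink habitats persist? arXiv:2311.04706 (2023).

\bibitem{BLSSred} M. Bena\"im, C. Lobry, T. Sari and E. Strickler. Dispersal-induced growth or decay in a time-periodic environment. The case of reducible migration matrices. arXiv:2407.07553 (2024).

\bibitem{BLSSnet} M. Bena\"im, C. Lobry, T. Sari and E. Strickler. Sufficient condition for dispersal-induced growth on dynamic networks. arXiv:2411.07821 (2024).

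\bibitem{Cohen} J.E. Cohen. Convexity of the dominant eigenvalue of an essentially nonnegative matrix. \emph{Proc. Amer. Math. Soc.} 81 (1981) 657--658.

\bibitem{Holt} R.D. Holt. On the evolutionary stability of sink populations. \emph{Evol. Ecol.} 11 (1997) 723--731.

\bibitem{JY} V.A. Jansen and J. Yoshimura. Populations can persist in an environment consisting of sink habitats only. \emph{Proc. Natl. Acad. Sci.} 95 (1998) 3696--3698.

\bibitem{Katriel} G. Katriel. Dispersal-induced growth in a time-periodic environment. \emph{J. Math. Biol.} 85 (2022) 24.

\bibitem{Key} E.S. Key. Lower bounds for the maximal Lyapunov exponent. \emph{J. Theoret. Probab.} 3 (1990) 477--488.

\bibitem{King61} J.F.C. Kingman. A convexity property of positive matrices. \emph{Quart. J. Math.} 12 (1961) 283--284.

\bibitem{King73} J.F.C. Kingman. Subadditive ergodic theory. \emph{Ann. Probab.} 1 (1973) 883--909.

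\bibitem{Lin} S. Lin. Ideal-theoretic strategies for asymptotic approximation of marginal likelihood integrals. \emph{J. Algebr. Stat.} 8 (2017); arXiv:1003.5338.

\bibitem{LLS} S. Liu, Y. Lou and P. Song. A new monotonicity for principal eigenvalues with applications to time-periodic patch models. \emph{SIAM J. Appl. Math.} 82 (2022) 576--601.

\bibitem{MSS} P. Monmarch\'e, S.J. Schreiber and E. Strickler. Impacts of tempo and mode of environmental fluctuations on population growth: slow- and fast-limit approximations of Lyapunov exponents for periodic and random environments. arXiv:2408.11179 (2024).

\bibitem{Senge} S. Senge. LAIF: Autoresearch for the rest of us. A framework for open computational problems, with its results of October and November 2026. arXiv:2612.01141 (2026).

\end{thebibliography}

\end{document}
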